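\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\mad}{mad}

\title{\bf A short proof of the tight bound on the clique size in the square of 2-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{square} $G^2$ of a graph $G$, two vertices are joined when their distance in $G$ is one or two. Hocquard, Kim, and Pierron found 2-degenerate graphs of maximum degree $D$ whose squares contain cliques of size $\frac52D$. Cranston and Yu proved that this size is optimal up to an additive constant, and Kim and Lian removed the constant for $D\ge 3{,}292{,}872$. We give a short, self-contained proof of the theorem of Kim and Lian, valid for all $D\ge5000$. With two small changes, the same proof gives $\omega(G^2)\le\frac52D+1$ when $\mad(G)<4$ and $D\ge 5000$. An example shows that the bound $\frac52D$ itself fails in this larger class.
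\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a finite simple graph $G$ is obtained by joining every two vertices at distance two. We write $\chi$, $\omega$, $\Delta$, and $\delta$ for the chromatic number, clique number, maximum degree, and minimum degree. Much of the work on $\chi(G^2)$ for sparse graphs goes back to a conjecture of Wegner~\cite{Wegner} on planar graphs; see the survey~\cite{Cranston}.

A graph is \emph{$2$-degenerate} if its vertices can be ordered so that each vertex precedes at most two of its neighbors. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. Every 2-degenerate graph has $\mad(G)<4$. Kim and Park~\cite{KP} disproved a conjecture of Charpentier that $\mad(G)<4$ forces $\chi(G^2)\le2\Delta(G)$. Hocquard, Kim, and Pierron~\cite{HKP} then constructed 2-degenerate graphs of arbitrarily large maximum degree with $\omega(G^2)\ge\frac52\Delta(G)$, and raised the following question.

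\begin{question}[\cite{HKP}]\label{q:HKP}
Is $\chi(G^2)\le\frac52\Delta(G)$ whenever $\Delta(G)$ is large enough and {\rm(a)} $G$ is $2$-degenerate, or, more generally, {\rm(b)} $\mad(G)<4$?
\end{question}

For graphs with $\Delta(G)\le D$, Cranston and Yu~\cite{CY} proved $\omega(G^2)\le\frac52D+72$ in case~(a) and $\omega(G^2)\le\frac52D+532$ in case~(b). Building on their work, Kim and Lian~\cite{KL} obtained the tight bound $\frac52D$ in case~(a) for $D\ge3{,}292{,}872$. We give a short proof of this theorem, with a smaller threshold.

\begin{theorem}\label{thm:main}
Let $D\ge5000$ be an integer. Every $2$-degenerate graph $G$ with $\Delta(G)\le D$ satisfies $\omega(G^2)\le\frac52D$.
\end{theorem}

The proof quotes no earlier result, but it owes several ideas to~\cite{CY,KL}. From Cranston and Yu we take the idea of discarding a bounded part of the clique and viewing the rest as the edges of a multigraph on a few vertices of large degree. From Kim and Lian we take the plan for the exact bound. Versions of Claims~\ref{cl:two} and~\ref{cl:all} below, and the sum over the fifteen pairs of six vertices, appear in~\cite{KL}.

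The simplification has three sources. First, looking at the earliest bad vertex of the clique replaces the token passing and discharging of~\cite{CY}, on which~\cite{KL} relies. Second, a count at one vertex of minimum degree (Lemma~\ref{lem:H}) replaces the structural analyses of the multigraph in both papers. We never need to find its order or to show that its underlying graph is complete. Third, two quadratic inequalities replace the auxiliary bipartite graph and the integer system that conclude~\cite{KL}.

Section~\ref{sec:prelim} recalls the extremal example and proves the multigraph lemma. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:remark}, which is not needed for that proof, treats graphs with $\mad(G)<4$ and answers Question~\ref{q:HKP}(b) in the negative.

\section{Preliminaries}\label{sec:prelim}

We begin with the example showing that Theorem~\ref{thm:main} is tight, in a form that we reuse in Section~\ref{sec:remark}.

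\begin{construction}[after \cite{HKP}]\label{con:F}
Let $\mathcal F$ be a family of nonempty subsets of a ground set, with repetitions allowed. Take a vertex for each element and for each member of $\mathcal F$, and join each member to its elements. For every two disjoint members, add a new vertex adjacent to just these two. Call the result $G(\mathcal F)$. Then $\mathcal F$ is a clique in $G(\mathcal F)^2$.

If $\mathcal F$ consists of $k\ge2$ copies of each pair from a 5-element set, then $G(\mathcal F)$ is 2-degenerate, its maximum degree is $D=4k$, and $|\mathcal F|=10k=\frac52D$.
\end{construction}

Multigraphs have no loops. We write $\mu(xy)$ for the number of edges joining $x$ and $y$, and we call two edges \emph{disjoint} if they have no common end.

\begin{lemma}\label{lem:H}
Let $H$ be a multigraph with at least six vertices, no isolated vertex, $\Delta(H)\le D$, and $m>\frac{12}5D$ edges. If each edge is disjoint from at most $D$ edges, then $\delta(H)\ge m-\frac53D$.
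\end{lemma}

\begin{proof}
Let $x$ be a vertex of degree $\delta=\delta(H)$, and note that $\delta\le 2m/6=m/3$. Let $Y$ be the set of neighbors of $x$, let $k=|Y|\ge1$, and let $\Sigma=\sum_{y\in Y}d(y)$. For each $y\in Y$, counting the edges that meet $\{x,y\}$ gives $\delta+d(y)-\mu(xy)\ge m-D$. Since $\sum_{y\in Y}\mu(xy)=\delta$, summing over $Y$ yields
\begin{equation}\label{eq:star}
k(m-D)\le(k-1)\delta+\Sigma .
\end{equation}
Clearly $\Sigma\le kD$. Also $\Sigma\le2m-\max\{1,6-k\}\,\delta$, because at least $\max\{1,6-k\}$ vertices lie outside $Y$. We substitute these two bounds into~\eqref{eq:star}.

For $k\le2$ the first bound, and for $k=4$ the second, gives $m\le2D+\delta/2\le2D+m/6$, so $m\le\frac{12}5D$. For $k=3$ the two bounds give $3m\le6D+2\delta$ and $m\le3D-\delta$, so again $m\le\frac{12}5D$. Hence $k\ge5$, and the second bound gives $k(m-D-\delta)\le2m-2\delta$. As $m-D-\delta\ge m-2D>0$, we may replace $k$ by $5$, and obtain $3m-5D\le3\delta$.
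\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $G^2$ has a clique $S$ of size $s=\lfloor\frac52D\rfloor+1$. Fix an order $\sigma$ witnessing that $G$ is 2-degenerate, and direct each edge from its earlier end to its later end. Every vertex then has at most two out-neighbors. The sets $N(v)$ and $N[v]=N(v)\cup\{v\}$ always refer to $G$, with directions ignored. Define
\begin{align*}
T&=\{t\in V(G): t\text{ has at least }D/5\text{ in-neighbors in }S\},\\
X&=\{v\in V(G): \text{some directed path of length at most 3 leads from $T$ to }v\},\\
S^*&=S\setminus X .
\end{align*}
Paths of length zero are allowed, so $T\subseteq X$. In particular, a vertex of $S^*$ is not in $T$ and has no in-neighbor in $T$.

At most $2s\le5D+2$ edges have their tail in $S$, so $|T|\le25$. Hence $|X|\le(1+2+4+8)\cdot25=375$, and $s^*=|S^*|$ satisfies
\begin{equation}\label{eq:size}
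s^*\ge s-375>\tfrac{12}5D+125 .
\end{equation}

\noindent{\bf Outline of the proof.}
\begin{itemize}
\item Each vertex of $S$ has at least two neighbors in $T$, and so $|T|\ge6$.
\item The closed neighborhoods of any two vertices of $T$ cover all but at most $D-2$ vertices of $S$.
\item Summing this bound over the pairs from six vertices of $T$ gives $s\le\frac52D$.
\end{itemize}

\subsection{Basic framework}

\begin{claim}\label{cl:two}
Every vertex of $S$ has at least two neighbors in $T$.
\end{claim}

\begin{proof}
Otherwise, let $v$ be the first vertex of $S$ in $\sigma$ with at most one neighbor in $T$. A vertex of $S^*$ that precedes $v$ has two neighbors in $T$, and these must be its two out-neighbors. Therefore:
\begin{itemize}
\item[$(*)$] If a directed path of length 1 or 2 leads from $u\in S^*$ to $v$, then all out-neighbors of $u$ lie in $T$.
\end{itemize}
Since $S$ is a clique in $G^2$, the sets $A_w=(N[w]\cap S^*)\setminus\{v\}$ with $w\in N(v)$ cover $S^*\setminus\{v\}$. The neighbors $w$ of $v$ are of three kinds.
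\begin{enumerate}[(1)]
\item At most one lies in $T$. It has $|A_w|\le D$.
\item At most two are out-neighbors of $v$ outside $T$. Such a $w$ has fewer than $D/5$ in-neighbors in $S$ and at most two out-neighbors, so $|A_w|\le D/5+3$.
\item At most $D$ are in-neighbors of $v$ outside $T$. By $(*)$, such a $w$ has no in-neighbor in $S^*$. So $A_w$ can contain only $w$ and the out-neighbor $w'\ne v$ of $w$, if there is one. It cannot contain both, since $w\in S^*$ implies $w'\in T$ by $(*)$. Thus $|A_w|\le1$.
\end{enumerate}
Altogether $s^*\le1+D+2(D/5+3)+D=\frac{12}5D+7$, contrary to~\eqref{eq:size}.
\end{proof}

By Claim~\ref{cl:two}, we have $D|T|\ge2s>5D$, so $|T|\ge6$. The claim also shows that each $v\in S^*$ has exactly two neighbors in $T$, namely its out-neighbors. Let $H$ be the multigraph on $T$ that has, for each $v\in S^*$, one edge joining these two neighbors. Then $H$ has $s^*$ edges, and $d_H(t)=|N(t)\cap S^*|$ for $t\in T$. Hence $0<D/5-375\le d_H(t)\le D$.

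\subsection{Any two vertices of $T$ miss at most $D-2$ vertices of $S$}

For distinct $x,y\in T$, let $M_{x,y}=S\setminus(N[x]\cup N[y])$.

\begin{claim}\label{cl:edge}
If $x$ and $y$ are adjacent in $H$, then $|M_{x,y}|\le D-2$.
\end{claim}

\begin{proof}
Choose $v\in S^*$ with out-neighbors $x$ and $y$. No directed path of length 1 or 2 leads from a vertex $u\in S$ to $v$. Indeed, by Claim~\ref{cl:two}, either $u$ has an in-neighbor in $T$ or both out-neighbors of $u$ lie in $T$. In either case such a path would put $v$ in $X$.

Now let $u\in M_{x,y}$. Then $u\ne v$, so $u\in N[w]$ for some neighbor $w\notin\{x,y\}$ of $v$, and $w$ is an in-neighbor of $v$. By the previous paragraph, $u$ is neither $w$ nor an in-neighbor of $w$. So $u$ is the unique out-neighbor of $w$ other than $v$. There are at most $D-2$ choices for $w$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:all}
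For all distinct $x,y\in T$, we have $|M_{x,y}|\le D-2$.
\end{claim}

\begin{proof}
The edges of $H$ that are disjoint from an edge $xy$ come from distinct vertices of $M_{x,y}$. So by Claim~\ref{cl:edge} and~\eqref{eq:size}, Lemma~\ref{lem:H} applies to $H$, and gives $\delta(H)\ge s-375-\frac53D$.

By Claim~\ref{cl:edge}, we may assume that $x$ and $y$ are not adjacent in $H$. Then they have no common neighbor in $S^*$, and so
\[
|M_{x,y}|\le s-2\delta(H)\le\tfrac{10}3D+750-s<\tfrac56D+750\le D-2 .\qedhere
\]
\end{proof}

\subsection{Final step of the proof}\label{sec:final}

Choose any six vertices of $T$, and call this set $U$. For $u\in S$, let $a(u)=|N(u)\cap U|$, and let $p(u)$ be the number of pairs $\{x,y\}\subseteq U$ with $u\in M_{x,y}$. Writing $a=a(u)$, which is an integer, we have
\begin{align*}
p(u)&=\binom{6-a}2=12-3a+\frac{(a-2)(a-3)}2\ge12-3a&&\text{if }u\notin U,\\
p(u)&=\binom{5-a}2=\frac{11-3a}2+\frac{(a-3)^2}2\ge\frac{11-3a}2&&\text{if }u\in U.
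\end{align*}
Let $r=|S\cap U|\le6$, and let $e$ be the number of edges of $G[S\cup U]$. Counting the edges between $S\setminus U$ and $U$ and the edges inside $U$, we get
\[
\sum_{u\in S\setminus U}a(u)+\frac12\sum_{u\in S\cap U}a(u)\le e .
\]
So Claim~\ref{cl:all}, summed over the fifteen pairs in $U$, gives
\begin{equation}\label{eq:final}
15(D-2)\ge\sum_{u\in S}p(u)\ge12(s-r)+\tfrac{11}2r-3e .
\end{equation}
A 2-degenerate graph on $n\ge2$ vertices has at most $2n-3$ edges. Since $|S\cup U|=s-r+6$, we have $e\le2(s-r)+9$. Now~\eqref{eq:final} becomes
\[
15D-30\ge6s-\tfrac r2-27\ge6s-30 .
\]
Thus $s\le\frac52D$. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{Remark}\label{sec:remark}

Apart from providing the orientation, 2-degeneracy was used only to obtain $(*)$ and to bound $e$. This lets us lower the constant $532$ of~\cite{CY} to $1$ for large $D$. We use a theorem of Hakimi~\cite{Hakimi}: if every subgraph $F$ of $G$ has $|E(F)|\le2|V(F)|$, then $G$ has an orientation with all out-degrees at most $2$.

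\begin{proposition}\label{prop:upper}
Let $D\ge5000$ be an integer. If $\mad(G)<4$ and $\Delta(G)\le D$, then $\omega(G^2)\le\frac52D+1$.
\end{proposition}

\begin{proof}
Suppose that $G^2$ has a clique $S$ of size $s=\lfloor\frac52D\rfloor+2$. Orient $G$ by Hakimi's theorem, and define $T$, $X$, and $S^*$ as before. We still have $|T|\le25$ and~\eqref{eq:size}.

Let $B$ be the set of vertices of $S$ with at most one neighbor in $T$, and suppose that $B\ne\emptyset$. Each vertex reaches at most six others by directed paths of length 1 or 2. By averaging, there is a vertex $v\in B$ for which the set $R$ of vertices of $B$ that reach $v$ in this way has $|R|\le6$. Then $(*)$ holds with $S^*\setminus R$ in place of $S^*$. The count in Claim~\ref{cl:two} gives $s^*-6\le\frac{12}5D+7$, contrary to~\eqref{eq:size}.

So Claim~\ref{cl:two} holds, and the argument up to~\eqref{eq:final} is unchanged. Since $\mad(G)<4$, we have $e\le2(s-r)+11$. Now~\eqref{eq:final} gives $15D-30\ge6s-36$, so $s\le\frac52D+1$, a contradiction.
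\end{proof}

The additive term in Proposition~\ref{prop:upper} cannot be dropped.

\begin{proposition}\label{prop:lower}
For every $D=6q+3$ with $q\ge2$ an integer, there is a graph $G$ with $\mad(G)<4$, $\Delta(G)=D$, and $\omega(G^2)\ge\frac52D+\frac12$.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be disjoint 3-element sets. Let $\mathcal F$ consist of the following subsets of $P\cup Q$:
\begin{itemize}
\item $q$ copies of each of the twelve pairs meeting $P$;
\item $q-1$ copies of each of the three pairs inside $Q$;
\item the triple $P$, and the ten triples having at least two elements in $Q$, once each.
\end{itemize}
Then $|\mathcal F|=15q+8=\frac52D+\frac12$. Let $G=G(\mathcal F)$, as in Construction~\ref{con:F}.

A pair with $0$, $1$, or $2$ elements in $Q$ is disjoint from $6q-3$, $6q-1$, or $6q$ pairs of $\mathcal F$, and from $4$, $2$, or $1$ triples, respectively. So each pair has degree $2+(6q+1)=D$ in $G$. Each triple has degree at most $3q+4$, each element of $P$ has degree $5q+4$, and each element of $Q$ has degree $5q+5$. Thus $\Delta(G)=D$.

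Suppose that $F$ is a minimal nonempty subgraph of $G$ with $|E(F)|\ge2|V(F)|$. Then $\delta(F)\ge3$, so $F$ contains none of the added vertices of degree two, and hence no pair. So $F$ consists of $\ell\ge3$ elements and $t$ triples made of these elements. Now $3t\ge2(t+\ell)$, that is, $t\ge2\ell$. But sets of $3$, $4$, $5$, and $6$ elements contain at most $1$, $4$, $7$, and $11$ of the triples, respectively. This contradiction shows that $\mad(G)<4$.
\end{proof}

Since $\chi(G^2)\ge\omega(G^2)$, Proposition~\ref{prop:lower} gives a negative answer to Question~\ref{q:HKP}(b). Our arguments do not settle Question~\ref{q:HKP}(a). We have not tried to optimize the threshold $5000$.

\end{document}
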